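\documentclass[a4paper]{amsart}
\usepackage{amsthm,enumerate,amssymb,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cen}{Cen}
\DeclareMathOperator{\Skw}{Skew}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Char}{char}
\newcommand{\csim}{\stackrel{\mathrm{cyc}}{\thicksim}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}
\newcommand{\FX}{\FF\langle\bar X\rangle}
\newcommand{\FXX}{\FF\langle\bar X,\bar X^*\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
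\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lie Skew-Ideals via Rank One Operators]{Rank One Operators, Lie Skew-Ideals\\
and the Bre\v sar--Klep Classification of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bre\v sar and Klep determined the Lie skew-ideals of central simple algebras
with involution and used them to sort noncommutative polynomials by their
values on prime PI algebras. There are eight classes for involutions of the
first kind and four for those of the second kind. We give a short, elementary
proof of these theorems in their full generality. One argument with rank one
operators treats orthogonal and symplectic involutions, and symmetric and
skew-symmetric elements, at the same time. The tracial Nullstellensatz is
obtained independently, from Euler's formula for cyclic derivatives.
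\end{abstract}

\maketitle

\section{Introduction}

Much of the form of a noncommutative polynomial can be read off from its matrix
values. Positive semidefinite values force it to be a sum of squares, by
Helton's theorem \cite{Hel}, and Klep and Schweighofer \cite{KS} related values
of trace zero to sums of commutators. Both results use matrices of all sizes.

Bre\v sar and Klep \cite{BK} studied the values on a single prime PI algebra.
Their main results concern algebras with involution and have two parts. The
first is a list of the subspaces stable under commutation with skew-symmetric
elements, the \emph{Lie skew-ideals}. For a central simple algebra $\A$ of
degree $d\ne2,4$ with an involution of the first kind, in characteristic other
than $2$ and $3$, the list is
\begin{equation}\label{eight}
0,\quad \Z,\quad \K,\quad \Z+\K,\quad [\cS,\K],\quad \cS,\quad [\A,\A],\quad \A.
\end{equation}
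Here $\Z$ is the center, and $\cS$ and $\K$ are the symmetric and the
skew-symmetric part of $\A$. The second part says, in characteristic $0$, which
polynomials have values spanning each of these spaces. These are Theorems 3.13
and 4.9 of \cite{BK}; their companions for the second kind are Theorems 3.15
and 4.8. We prove all four (Theorems \ref{Tfirst}, \ref{Teight}, \ref{Tsecond}
and \ref{Tfour}, respectively), together with the involution-free
classification of polynomials.

The main difficulty is the list \eqref{eight}. In \cite{BK} the orthogonal case
takes the simplicity of the Lie algebra $\K$ as known and continues by
computing with matrix units. The symplectic case uses a theorem of Montgomery
and a block matrix computation in four cases. The closest other work we know is
that of Chaktoura and Szechtman \cite{CS}, who find a composition series of a
matrix algebra as a $\K$-module over any field, again treating the two types
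separately. In characteristic $0$ one can instead quote the decomposition of
$V\otimes V$ from the representation theory of the classical Lie algebras
\cite{FH}. Centrone and de Mello \cite{CM} have recently studied the excluded
degrees $2$ and $4$, relying on \cite{BK} for the others. For general rings
there are inclusion theorems of Herstein \cite{H1,H2} and Lanski \cite{Lan}.

We use none of these results. Consider a noncentral Lie skew-ideal of $\End(V)$
lying in $\cS$ or in $\K$, and write $u\circ v$ for the symmetrization,
respectively skew-symmetrization, of the rank one operator $u\otimes v$. For
$d\ge5$ we observe that
\begin{enumerate}[\rm (i)]
\item an eigenvector of any nonscalar element yields an element $u\circ w$ with
$u,w$ linearly independent;
\item one such element yields $u\circ p$ for all $p\perp u$;
\item this property of $u$ spreads to every vector, because any two vectors are
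orthogonal to a third.
\end{enumerate}
This is Lemma \ref{Lkey}. It does not distinguish between the two types of
involution or between $\cS$ and $\K$, and it is unaffected by the
characteristic being $3$ or dividing $d$. Degree $3$ takes one more paragraph,
and a dimension count then gives \eqref{eight}.

In the passage to polynomials, a single differentiation replaces the
multilinearizations and the induction on the degree in \cite{BK}. The tool is
the cyclic derivative of Rota, Sagan and Stein \cite{RSS}, and Theorem
\ref{Ttrace} rests on a version, modulo identities, of Voiculescu's description
of the polynomials with zero cyclic gradient \cite{Voi}. From \cite{BK} we keep
the overall plan, the Vandermonde and scalar extension arguments, the use of a
central skew element for the second kind, and the treatment of polynomials
linear in one variable.

\section{The Span of Polynomial Values}

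\subsection{Notation and standard facts}

Throughout, $\FF$ is a field with $\Char(\FF)\ne2$ and $\A$ is a prime PI
algebra over $\FF$, with center $\Z$. If $\A$ has an involution $*$ (compatible
with a possibly trivial involution of $\FF$), we put
$\cS=\{a\in\A\mid a^*=a\}$ and $\K=\{a\in\A\mid a^*=-a\}$. The involution is of
the \emph{first kind} if $\Z\subseteq\cS$, and of the \emph{second kind} if
not. The bracket of two subspaces is the span of the commutators of their
elements.

We take three textbook facts for granted.
\begin{enumerate}[\rm (F1)]
\item $\Z\ne0$, and inverting its nonzero elements embeds $\A$ in a central
simple algebra $\wt\A$ of finite dimension $d^2$ over the fraction field
$\wt\Z$ \cite[Theorem 1.7.9]{Row}.
\item If $\Omega$ is an algebraic closure of $\wt\Z$, then
$\wt\A\otimes_{\wt\Z}\Omega\cong\End_\Omega(V)$ with $\dim V=d$, and the trace
of $\End_\Omega(V)$ restricts to a map $\tr\colon\wt\A\to\wt\Z$
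\cite[\S1]{KMRT}.
\item An $\Omega$-linear involution of $\End_\Omega(V)$ is the adjoint map of a
nondegenerate symmetric or alternating bilinear form on $V$ \cite[\S2]{KMRT}.
\end{enumerate}
Thus, as for matrices, the form $\tr(ab)$ on $\wt\A$ is nondegenerate,
$\ker\tr=[\wt\A,\wt\A]$, and $\tr(1)=d$. An involution of $\A$ extends to
$\wt\A$. If it is of the first kind, the extension is $\wt\Z$-linear and
$\tr(a^*)=\tr(a)$. The $\wt\Z$-span of a set $\cL\subseteq\wt\A$ is denoted by
$\wt\cL$.

\begin{definition}
An $\FF$-subspace $\cL$ is a \emph{Lie ideal} if $[\cL,\A]\subseteq\cL$, and a
\emph{Lie skew-ideal} if $[\cL,\K]\subseteq\cL$.
\end{definition}

We allow $\cL$ to be a subspace of $\wt\A$ and not only of $\A$. In this way
polynomials may have constant terms even if $\A$ has no identity element.

\subsection{Derivatives}

Let $\FX$ be the free algebra on $X_1,X_2,\ldots$, and let $\FXX$ be the free
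$*$-algebra, which has the additional letters $X_1^*,X_2^*,\ldots$. For a
polynomial $f$ in the first $n$ variables and $a\in\A^n$, the value
$f(a)\in\wt\A$ is obtained from $X_i\mapsto a_i$, $X_i^*\mapsto a_i^*$. The set
of these values is $f(\A)$.

Suppose that $\Char(\FF)=0$. For $a,b\in\A^n$, the expression $f(a+tb)$ is a
polynomial in $t\in\Q$. Let $f'(a;b)$ be its coefficient of $t$. For a word it
is the sum of the products obtained by changing one factor $a_i$ to $b_i$, or
one factor $a_i^*$ to $b_i^*$.

\begin{lemma}\label{Lspan}
Let $\Char(\FF)=0$ and $\cL=\Span f(\A)$. Then $\cL$ contains every $f'(a;b)$
and the values of all homogeneous components of $f$. It is a Lie ideal if
$f\in\FX$, and a Lie skew-ideal if $f\in\FXX$.
\end{lemma}

\begin{proof}
Vandermonde matrices are invertible, so the coefficients of a polynomial in $t$
are rational combinations of its values. Applying this to $f(a+tb)$ and $f(ta)$
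gives the first assertion. For $k\in\K$ the derivation $[k,\,\cdot\,]$ commutes
with $*$, so the Leibniz rule gives
\[
[k,f(a)]=f'\bigl(a;[k,a_1],\ldots,[k,a_n]\bigr)\in\cL.
\]
If $f\in\FX$, this formula holds for every $k\in\A$.
\end{proof}

\section{Lie Skew-Ideals and Lie Ideals}

\subsection{Lie skew-ideals in matrix algebras}

In this subsection $\FF$ is algebraically closed, $\A=\End(V)$ with $\dim V=d$,
and $\langle xu,v\rangle=\langle u,x^*v\rangle$ for a nondegenerate bilinear
form satisfying $\langle u,v\rangle=\varepsilon\langle v,u\rangle$,
$\varepsilon=\pm1$. We assume that
\begin{equation}\label{degree}
d\ge5,\qquad\text{or}\qquad d=3\ \text{ and }\ \Char(\FF)\ne3.
\end{equation}
Identify $V\otimes V$ with $\A$ by $(u\otimes v)z=\langle v,z\rangle u$. Then
\begin{equation}\label{rules}
(u\otimes v)^*=\varepsilon\,v\otimes u,\quad
\tr(u\otimes v)=\langle v,u\rangle,\quad
[x,u\otimes v]=xu\otimes v-u\otimes x^*v.
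\end{equation}
The operators $u\otimes v$ with $u\perp v$ span $\ker\tr$. Indeed, in any basis
they include the traceless rank one matrices $E_{ij}$ and
$E_{ii}-E_{jj}+E_{ij}-E_{ji}$, $i\ne j$.

\begin{lemma}\label{Lkey}
Let $\W$ be $\cS$ or $\K$, and let $\W_0=\W\cap\ker\tr$. If $\cL\subseteq\W$ is
a Lie skew-ideal and $\cL\not\subseteq\Z$, then $[\cL,\K]=\W_0$. In particular,
$\W_0\subseteq\cL$.
\end{lemma}

\begin{proof}
Put $\cN=[\cL,\K]$. Since $\cN\subseteq\cL$, it is a Lie skew-ideal, and
$\cN\subseteq\W_0$. Let $\eta=\pm1$ be the sign by which $*$ acts on $\W$, and
set
\[
\pi(a)=a+\eta a^*,\qquad u\circ v=\pi(u\otimes v).
\]
Then $v\circ u=\pm\,u\circ v$, and for $x\in\W$, $a\in\A$, $k\in\K$ we have
\begin{equation}\label{two}
\pi([x,a])=[x,a-a^*],\qquad [k,u\circ v]=(ku)\circ v+u\circ(kv).
\end{equation}

\emph{Step 1. There are linearly independent $u,w$ with $u\circ w\in\cN$.}
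Take a nonscalar $x\in\cL$ and an eigenvalue $\lambda$ of $x$, and put
$y=x-\lambda$. The spaces $\ker y$ and $\im y^*$ are nonzero and their
dimensions add up to $d\ge3$. So we can choose linearly independent
$u\in\ker y$ and $w=y^*v$. By \eqref{rules},
$[x,u\otimes v]=[y,u\otimes v]=-u\otimes w$. Applying $\pi$ and using
\eqref{two}, we get $u\circ w\in\cN$.

\smallskip
In the next two steps we assume that $d\ge5$. Call a vector $u$ \emph{full} if
$u\circ u^\perp\subseteq\cN$.

\smallskip
\emph{Step 2. If $u,w$ are linearly independent and $u\circ w\in\cN$, then $u$
is full.}
Let $P=\Span\{u,w\}$ and choose $q$ with $\langle q,u\rangle=0$,
$\langle q,w\rangle=1$. For $p\in P^\perp$ the operator
$k=p\otimes q-\varepsilon\,q\otimes p\in\K$ satisfies $ku=0$ and $kw=p$, so
$u\circ p=[k,u\circ w]\in\cN$. Thus $u\circ P^\perp\subseteq\cN$. As
$\dim P^\perp=d-2>2$, there is $p\in P^\perp\setminus P$. The same argument with
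$p$ in place of $w$ gives $u\circ Q^\perp\subseteq\cN$, where
$Q=\Span\{u,p\}$. Finally, $P^\perp+Q^\perp=(P\cap Q)^\perp=u^\perp$.

\smallskip
\emph{Step 3. Every vector is full.}
If $u\ne0$ is full, then so is every $z\perp u$: either $z$ is a multiple of
$u$, or Step 2 applies to $z\circ u=\pm\,u\circ z\in\cN$. Steps 1 and 2 provide
a full vector $u\ne0$. Given any $v$, choose $z\ne0$ orthogonal to both $u$ and
$v$. Then $z$ is full, and hence so is $v$.

Therefore $\cN\supseteq\pi(\ker\tr)=\W_0$, which proves the lemma for $d\ge5$.

\smallskip
Now let $d=3$. The form is then symmetric, so we may assume that $V=\FF^3$ and
$*$ is the transpose. The space $\K$ consists of the operators
$k_u\colon v\mapsto u\times v$. If $u\ne0$ and $u^tu=0$, then $k_u^2=uu^t\ne0$
and $k_u^3=0$. Thus $k_u$ has a single Jordan block, and its centralizer is
spanned by $1,k_u,k_u^2$. The nilpotent map $[k_u,\,\cdot\,]$ kills a nonzero
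element of $\cN$, since $\cN\ne0$ by Step 1. This element lies in $\W_0$ and
$\tr(1)=3\ne0$, so it is a multiple of $k_u$ if $\W=\K$, and of $uu^t$ if
$\W=\cS$. Let $u$ run through the vectors $e_i\pm\sqrt{-1}\,e_j$, $i\ne j$. The
corresponding $k_u$ span $\K$, and the matrices
$uu^t=E_{ii}-E_{jj}\pm\sqrt{-1}\,(E_{ij}+E_{ji})$ span $\cS_0$. Hence
$\cN=\W_0$.
\end{proof}

Passing from $\cS$ and $\K$ to their sum requires only the dimension count from
Goursat's lemma.

\begin{proposition}\label{Pmatrix}
Every Lie skew-ideal $\cL$ of $\A$ occurs in the list \eqref{eight}.
\end{proposition}

\begin{proof}
By \eqref{rules}, $s=\dim\cS=d(d+\varepsilon)/2$ and
$\dim\K=s-\varepsilon d$. Both numbers are at least $3$. The trace vanishes on
$\K$, so $\K_0=\K$, $\dim\cS_0=s-1$ and $\cS_0+\K=[\A,\A]$. By Lemma
\ref{Lkey}, $\cS_0=[\cS,\K]$, the Lie skew-ideals inside $\K$ are $0,\K$, and
those inside $\cS$ are $0,\Z,\cS_0,\cS$.

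The projections $\cL_\cS$ and $\cL_\K$ of $\cL$ to the summands of
$\A=\cS\oplus\K$ are Lie skew-ideals, as are $\cL\cap\cS$ and $\cL\cap\K$.
Computing $\dim\cL$ from each of the two projections gives
\[
\dim\cL_\K-\dim(\cL\cap\K)=\dim\cL_\cS-\dim(\cL\cap\cS).
\]
The left side is $0$ or $\dim\K$. The right side is one of $0,1,s-2,s-1,s$,
and none of these equals $\dim\K$, because $d\ge3$. So both sides vanish, and
$\cL=(\cL\cap\cS)\oplus(\cL\cap\K)$. The $4\cdot2$ choices for the summands
give \eqref{eight}.
\end{proof}

\subsection{Lie skew-ideals in prime PI algebras}

We return to an arbitrary prime PI algebra $\A$, with
$\dim_{\wt\Z}\wt\A=d^2$.

\begin{theorem}\label{Tfirst}
Suppose that $\A$ has an involution of the first kind, that $d\ne2,4$, and that
$\Char(\FF)\ne3$ if $d=3$. For every Lie skew-ideal $\cL$, the space $\wt\cL$
is one of
\[
0,\quad \wt\Z,\quad \wt\K,\quad \wt\Z+\wt\K,\quad [\wt\cS,\wt\K],\quad
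\wt\cS,\quad [\wt\A,\wt\A],\quad \wt\A.
\]
\end{theorem}

\begin{proof}
The case $d=1$ is trivial, so assume \eqref{degree}. Extend $*$ linearly to
$\wt\A\otimes\Omega$. Its symmetric and skew-symmetric parts are
$\wt\cS\otimes\Omega$ and $\wt\K\otimes\Omega$, so $\wt\cL\otimes\Omega$ is a
Lie skew-ideal. By (F2) and (F3), Proposition \ref{Pmatrix} applies to it. The
result follows because extension of scalars respects sums and brackets and
takes distinct subspaces to distinct subspaces.
\end{proof}

For the second kind we combine trace duality with a finite dimensional case of
Posner's theorem on products of derivations \cite{Pos}, proved along the way.

\begin{theorem}\label{Tsecond}
Let $\cL$ be a Lie ideal, or a Lie skew-ideal for an involution of the second
kind. Then $\wt\cL$ is one of $0$, $\wt\Z$, $[\wt\A,\wt\A]$, $\wt\A$.
\end{theorem}

\begin{proof}
For an involution of the second kind there is $0\ne z\in\Z\cap\K$, and
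$z\cS\subseteq\K$ shows that $\K$ spans $\wt\A$ over $\wt\Z$. So in both cases
$[\wt\cL,\wt\A]\subseteq\wt\cL$.

Let $\M$ be the orthogonal complement of $\wt\cL$ for the trace form, and take
$x\in\wt\cL$, $y\in\M$. For all $a\in\wt\A$ we have
$\tr([y,x]a)=\tr(y[x,a])=0$. Hence $y$ commutes with $\wt\cL$, and in
particular with $[x,a]$. That is, $xay+yax=yxa+axy$. A tensor
$\sum b_i\otimes c_i\in\wt\A\otimes_{\wt\Z}\wt\A$ is determined by the map
$a\mapsto\sum b_iac_i$, as one sees with matrix units after extending scalars.
Therefore
\[
x\otimes y+y\otimes x=yx\otimes1+1\otimes xy.
\]
If neither $x$ nor $y$ were in $\wt\Z$, some linear functional $\varphi$ would
satisfy $\varphi(1)=0$ and $\varphi(x)\varphi(y)\ne0$. Applying
$\varphi\otimes\varphi$ would give the contradiction
$2\varphi(x)\varphi(y)=0$. Thus either $\wt\cL\subseteq\wt\Z$, or
$\M\subseteq\wt\Z$ and $\wt\cL$ contains the hyperplane $\ker\tr$.
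\end{proof}

\section{Traces and the Classification of Polynomials}

From now on $\Char(\FF)=0$. Polynomials are taken from $\FXX$ if $\A$ is given
with an involution, and from $\FX$ otherwise. In this algebra, $\id(\A)$ is the
ideal of polynomials vanishing on $\A$, and $\cen(\A)$ is the set of
\emph{central polynomials}, those outside $\id(\A)$ whose values are all
central. We write $\Com$ for the space of sums of commutators, and $\Sym$ and
$\Skw$ for the symmetric and the skew-symmetric polynomials. Note that
$\id(\A)$ and $\Com$ are closed under $*$.

\subsection{Cyclic derivatives and the tracial Nullstellensatz}

Following \cite{KS}, we call $f$ and $g$ \emph{cyclically equivalent}, and
write $f\csim g$, if $f-g\in\Com$. Thus $\Com+\id(\A)$ consists of the
polynomials cyclically equivalent to an identity. The \emph{cyclic derivative}
with respect to a letter $Y$ is the linear map given on words by
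\[
\partial_Yw=\sum_{w=pYq}qp.
\]

\begin{theorem}\label{Ttrace}
All values of $f$ on $\A$ have trace zero if and only if
\begin{enumerate}[\rm (a)]
\item $f\in\Com+\id(\A)$, when there is no involution or it is of the second
kind;
\item $f+f^*\in\Com+\id(\A)$, when the involution is of the first kind.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient, since commutators have trace zero and, in (b),
$\tr(f(a)+f(a)^*)=2\tr f(a)$.

Conversely, suppose that $\tr$ vanishes on $f(\A)$. By Lemma \ref{Lspan} we may
assume that $f$ is homogeneous of degree $m$. If $m=0$, then $f=0$ because
$\tr(1)\ne0$. Let $m\ge1$, and put $g_i=\partial_{X_i}f$ and
$h_i=\partial_{X_i^*}f$. Rotating each word about each of its $m$ letters gives
Euler's formula
\begin{equation}\label{euler}
mf\csim\sum_i\,(g_iX_i+X_i^*h_i).
\end{equation}
The same rotations under the trace, together with Lemma \ref{Lspan}, give
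\begin{equation}\label{grad}
\sum_i\tr\bigl(g_i(a)b_i+b_i^*h_i(a)\bigr)=\tr f'(a;b)=0
\qquad(a,b\in\A^n).
\end{equation}
Recall that $\A$ spans $\wt\A$, so $\tr(c\A)=0$ implies $c=0$ for $c\in\wt\A$.

(a) Without an involution the terms with $h_i$ are absent, and \eqref{grad}
says that each $g_i$ is an identity. For the second kind, replace $b$ by $zb$
with $0\ne z\in\Z\cap\K$ and divide by $z$. This changes the sign of the terms
with $h_i$ in \eqref{grad}, so all $g_i$ and $h_i$ are identities. In both
cases \eqref{euler} finishes the proof.

(b) Here $\tr(b_i^*h_i(a))=\tr(h_i(a)^*b_i)$, so \eqref{grad} says that each
$g_i+h_i^*$ is an identity. Hence so is $r=\sum_i(g_i+h_i^*)X_i$. Adding
\eqref{euler} to its adjoint gives $m(f+f^*)\csim r+r^*$.
\end{proof}

Taking $\A=M_d(\FF)$, and $f=f^*$ in (b), we obtain the tracial
Nullstellens\"atze \cite[Corollaries 4.6 and 4.11]{BK}, with no restriction
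on $d$.

\subsection{The four classes}

\begin{theorem}\label{Tfour}
Let $\A$ be a noncommutative prime PI algebra of characteristic $0$, either
without involution or with an involution of the second kind, and let
$\cL=\Span f(\A)$. Then $\wt\cL$ is exactly one of the following spaces:
\begin{enumerate}[\rm (i)]
\item $0$, if and only if $f\in\id(\A)$;
\item $\wt\Z$, if and only if $f\in\cen(\A)$;
\item $[\wt\A,\wt\A]$, if and only if $f\in\Com+\id(\A)$ and $f\notin\id(\A)$;
\item $\wt\A$, if and only if $f\notin\Com+\id(\A)$ and $f\notin\cen(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{Lspan} and Theorem \ref{Tsecond} give the four spaces. They are
distinct, and the trace vanishes on the first and the third only. Now (i) and
(ii) hold by definition, and (iii) and (iv) follow from Theorem
\ref{Ttrace}(a).
\end{proof}

\subsection{The eight classes}

\begin{theorem}\label{Teight}
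Let $\A$ be a prime PI algebra of characteristic $0$ with an involution of the
first kind and $\dim_{\wt\Z}\wt\A\ne1,4,16$. Let $f\in\FXX$ and
$\cL=\Span f(\A)$. Then $\wt\cL$ is exactly one of the following spaces:
\begin{enumerate}[\rm (i)]
\item $0$, if and only if $f\in\id(\A)$;
\item $\wt\Z$, if and only if $f\in\cen(\A)$;
\item $\wt\K$, if and only if $f$ lies in $\Skw+\id(\A)$ but not in $\id(\A)$;
\item $\wt\Z+\wt\K$, if and only if $f$ lies in $\Skw+\cen(\A)$ but not in
$\cen(\A)$;
\item $[\wt\cS,\wt\K]$, if and only if $f$ lies in $\Sym+\id(\A)$ and in
$\Com+\id(\A)$, but not in $\id(\A)$;
\item $\wt\cS$, if and only if $f$ lies in $\Sym+\id(\A)$, but neither in
$\Com+\id(\A)$ nor in $\cen(\A)$;
\item $[\wt\A,\wt\A]$, if and only if $f+f^*\in\Com+\id(\A)$ and $f$ lies
neither in $\Sym+\id(\A)$ nor in $\Skw+\id(\A)$;
\item $\wt\A$, if and only if $f+f^*\notin\Com+\id(\A)$ and $f$ lies in none of
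$\Sym+\id(\A)$, $\Skw+\id(\A)$, $\Skw+\cen(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Lspan} and Theorem \ref{Tfirst}, $\wt\cL$ is one of the eight
spaces. By Lemma \ref{Lkey} and extension of scalars, $[\wt\cS,\wt\K]$ is the
traceless part of $\wt\cS$. Since $\tr(1)\ne0$, the eight spaces are the
distinct partial sums of the decomposition
$\wt\A=\wt\Z\oplus[\wt\cS,\wt\K]\oplus\wt\K$ into three nonzero summands.

Each condition in the following table holds precisely when $\wt\cL$ is one of
the spaces marked in its row.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccccc}
 &0&\wt\Z&\wt\K&\wt\Z+\wt\K&[\wt\cS,\wt\K]&\wt\cS&[\wt\A,\wt\A]&\wt\A\\ \hline
f\in\id(\A)          &\bullet&&&&&&&\\
f\in\cen(\A)         &&\bullet&&&&&&\\
f\in\Skw+\id(\A)     &\bullet&&\bullet&&&&&\\
f\in\Skw+\cen(\A)    &&\bullet&&\bullet&&&&\\
f\in\Sym+\id(\A)     &\bullet&\bullet&&&\bullet&\bullet&&\\
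f+f^*\in\Com+\id(\A) &\bullet&&\bullet&&\bullet&&\bullet&
\end{array}
\]
The first two rows are definitions. For the next three, write
$f=\frac12(f+f^*)+\frac12(f-f^*)$. The conditions then say, respectively, that
$f+f^*\in\id(\A)$, that $f+f^*\in\cen(\A)$, and that $f-f^*\in\id(\A)$. In
other words, the projection of $\wt\cL$ to $\wt\cS$ is $0$, this projection is
$\wt\Z$, and the projection to $\wt\K$ is $0$. The last row is Theorem
\ref{Ttrace}(b).

If $f\in\Sym+\id(\A)$, then $f+f^*\equiv2f$ modulo $\id(\A)$, so in this case
the last condition is equivalent to $f\in\Com+\id(\A)$. Statements (i)--(viii)
can now be read from the table.
\end{proof}

\end{document}
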